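\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbf F}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\law}{\xrightarrow{\ \mathrm{law}\ }}

\title{\textbf{Critical random homogeneous systems in any number of variables, and random hierarchical networks}}
\author{Claude}
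\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Duquesne and Shi, and independently Morfe, proved that the logarithm of a balanced critical random homogeneous system in two variables is of order $n^{1/3}$, with limiting density $\frac34(1-x^2)_+$. We extend this theorem to monotone homogeneous functions of any number of variables. The order is $n^{1/(r+1)}$, where $r$ is the least number of variables that interact, and the limit law is given by a boundary value problem. A positivity condition is assumed. It is automatic in the earlier setting, and we show that convergence can fail without it. As an application, the logarithm of the resistance has a limit law on the scale $n^{1/3}$ for every nontrivial critical edge-replacement rule whose number of edges has a fourth moment, whether or not it is series-parallel. The exponent $1/3$ is universal for these networks, but the limit law is not.
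\end{abstract}

\section{Introduction}

Throughout, $\Rb=[-\infty,\infty]$, $|y|$ is the supremum norm of a vector $y$, and $U$ is uniform on $(0,1)$.

Let $\F$ be a random function of $k$ variables and let $X_0$ be a $(0,\infty)$-valued random variable. We study the sequence of laws defined by
\begin{equation}\label{sys}
X_{n+1}\overset{\mathrm{law}}{=}\F\big(X_n^{(1)},\dots,X_n^{(k)}\big),
\end{equation}
where the $X_n^{(i)}$ are independent copies of $X_n$, independent of $\F$. Our starting point is the limit theorem of Chen, Duquesne and Shi \cite{CDS} for $k=2$. The introduction proceeds as follows.

\smallskip\noindent
-- We define the class of functions, criticality, and three coefficients $a,b,c$.

\noindent
-- We recall what is known for two variables.

\noindent
-- We state the main result, Theorem \ref{main}, and its counterpart for systems with a drift.

\noindent
-- We give the application to networks, and a counterexample that limits further extensions.

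\bigskip\noindent
{\large\textbf{The class of random functions.}}

\begin{definition}
$\mathscr H_k$ is the set of continuous maps $F:[0,\infty]^k\to[0,\infty]$ that are nondecreasing in each coordinate and satisfy $F(\lambda x)=\lambda F(x)$ for $0<\lambda<\infty$ and $0<F(1,\dots,1)<\infty$. For $y\in\Rb^k$ we write
\[
f(y)=\log F(e^{y_1},\dots,e^{y_k}),\qquad \chi(y)=\one_{\{f(y)\le0\}}.
\]
\end{definition}

From now on $\F$ is a random element of $\mathscr H_k$, and $f,\chi$ are the associated random functions. By homogeneity, $f$ maps $\{\pm\infty\}^k$ to $\{\pm\infty\}$. Under $\PP_u$, let $\omega_1,\dots,\omega_k$ be independent of each other and of $\F$, with law $\pi_u=u\delta_{-\infty}+(1-u)\delta_{+\infty}$.

A \emph{$j$-section} of $F$ is a function of $j$ variables obtained by freezing each of the other variables at $0$ or at $\infty$. It is \emph{trivial} if it is identically $0$, identically $\infty$, or built from the coordinates with $\min$ and $\max$ only.

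\begin{definition}
$\F$ is \emph{critical} if $h(u):=\E_u[\chi(\omega)]$ equals $u$ for all $u\in[0,1]$. Its \emph{rank} $r\in\{1,\dots,k\}$ is the least $j$ such that, with positive probability, $\F$ has a nontrivial $j$-section.
\end{definition}

If $\F$ is critical and there is no such $j$, the law of $X_n$ does not depend on $n$. We exclude this case.

\begin{remark}\label{nec}
Criticality is necessary for an atomless scaling limit. Suppose that $t_n\to\infty$, that $t_{n+1}/t_n\to1$, and that $t_n^{-1}\log X_n$ has a continuous limiting distribution function $\Phi$. Then $\log X_n-xt_{n+1}$ converges in law to $\pi_{\Phi(x)}$ in $\Rb$. By \eqref{sys} and the continuity of $f$, we get $\Phi(x)=h(\Phi(x))$ for every $x$.
\end{remark}

Put $\sigma(t)=-\infty$ for $t\le0$ and $\sigma(t)=+\infty$ for $t>0$. Let $\Pi_i$ act on functions of $y\in\Rb^k$ by substituting $\sigma(y_i)$ for $y_i$. Set $\Delta_i=\mathrm{Id}-\Pi_i$, $\Delta_S=\prod_{i\in S}\Delta_i$ and $\Pi_S=\prod_{i\in S}\Pi_i$. For $|S|=j$ and $y\in\R^j$, let $(y,\omega)$ be the point with coordinates $y$ in $S$, in increasing order of the indices, and coordinates $\omega_i$ outside $S$. We define the kernels
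\[
K_j(u,y)=\E_u\sum_{|S|=j}\Delta_S\chi(y,\omega),\qquad
\overline K_j(y)=\sum_{|S|=j}\ \sum_{\omega\in\{\pm\infty\}^{S^c}}\E\,|\Delta_S\chi(y,\omega)|.
\]
They are zero for $j>k$. The moment condition of order $m$ is
\begin{equation}\tag{$\mathrm M_m$}
\int_{\R^j}\overline K_j(y)(1+|y|)^{m-j}\dd y<\infty\quad(1\le j\le m),\qquad
\int_{|y|\le t}\overline K_j(y)\dd y\underset{t\to\infty}{=}o(t^{j-m})\quad(j>m).
\end{equation}
Finally, we set
\[
a(u)=-\int K_r(u,y)\dd y,\quad
b(u)=\int (y_1+\dots+y_r)K_r(u,y)\dd y,\quad
c(u)=\int K_{r+1}(u,y)\dd y.
\]
These are polynomials in $u$. The first is defined under $(\mathrm M_r)$, and all three under $(\mathrm M_{r+1})$. By Lemma \ref{sign}, $b>0$ on $(0,1)$. Moreover, $b(0)>0$ (resp.\ $b(1)>0$) exactly when, with positive probability, some $r$-section with all frozen variables at $\infty$ (resp.\ at $0$) is nontrivial.

\bigskip\noindent
{\large\textbf{Previous results.}}
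The class $\mathscr H\subset\mathscr H_2$ of \cite{CDS}, proposed by Derrida, consists of the functions
\begin{equation}\label{binary}
f(x,y)=\max(x,y)+G(x-y)\quad(\varepsilon=1),\qquad f(x,y)=\min(x,y)-G(y-x)\quad(\varepsilon=-1).
\end{equation}
Here $G\ge0$ is $1$-Lipschitz, nondecreasing on $\R_-$, nonincreasing on $\R_+$, and $G(\pm\infty)=0$. The class covers the hipster random walks of \cite{hip} and the distance and resistance of the series-parallel graph of Hambly and Jordan \cite{HJ}. Let $A=\{(x,y)\in\R_+^2:G(y-x)\ge\min(x,y)\}$, and let $V$ have density $\frac34(1-x^2)_+$.

\begin{theorem}[Chen, Duquesne and Shi \cite{CDS}]\label{old}
Let $\F\in\mathscr H$ a.s., with $\PP(G\not\equiv0)>0$ and $\E[\varepsilon]=\E[\varepsilon\,\mathrm{Leb}(A)]=0$. Assume that $\E\iint_A(x+y)^{1+\eta}<\infty$ for some $\eta\in(0,1)$. Then $(c_*n)^{-1/3}\log X_n\law V$, where $c_*=\frac92\E\iint_A(x+y)$.
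\end{theorem}

Morfe \cite{Morfe} independently proved this for symmetric $\F$, with $\eta=0$. He also treated the case $\E[\varepsilon\,\mathrm{Leb}(A)]\neq0$, where the order is $n^{1/2}$; this contains the theorem of Auffinger and Cable \cite{AC} on distances. Ding, He, Liang and Zheng \cite{DHLZ} have since studied the series-parallel graph away from criticality.

With more variables, there are laws of large numbers and Gaussian limits in averaging regimes \cite{LR,Jordan,WW}, and Beta limits for the cooperative motions on $\mathbb Z$ of Addario-Berry, Beckman and Lin \cite{ABL1,ABL2}. Galis, Gurel-Gurevich and Peled \cite{GGP} consider general edge-replacement rules and give conditions for the resistance to tend to $0$ or $\infty$. We know of no earlier limit theorem for general critical systems or networks.

\bigskip\noindent
{\large\textbf{Statement of the main result.}}

\begin{theorem}\label{main}
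Let $\F$ be critical of rank $r$ and satisfy $(\mathrm M_{r+1})$. Assume that $a\equiv0$ and $b(0)b(1)>0$. There is a unique pair of $C^1$ functions $q,\rho$ on $(0,1)$ with $\rho>0$, $\rho(0+)=\rho(1-)=0$ and
\begin{equation}\label{bvp}
q'=\frac1\rho,\qquad b\,\rho^{r-1}\rho'+c\,\rho^r=-\frac{q}{r+1}.
\end{equation}
The function $q$ is bounded if $r\ge2$. For every law of $X_0$ on $(0,\infty)$,
\[
n^{-1/(r+1)}\log X_n\law q(U).
\]
\end{theorem}

\begin{corollary}\label{beta}
In Theorem \ref{main}, let $r=2$. The limit is an affine image of $V$ if and only if $b$ is constant and $c\equiv0$. It is then $(9b/2)^{1/3}V$.
\end{corollary}

\begin{example}[Two variables]
Let $\F\in\mathscr H$ with $\PP(G\not\equiv0)>0$. Criticality means $\E[\varepsilon]=0$. The rank is $2$, and $\Delta_{\{1,2\}}\chi(y)=-\varepsilon\one_A(-\varepsilon y)$ almost everywhere. Hence $a=\E[\varepsilon\,\mathrm{Leb}(A)]$, $b=\frac29c_*$ and $c=0$, and $(\mathrm M_3)$ says that $c_*<\infty$. So Theorem \ref{old} holds as soon as its constant is finite, with no symmetry assumption.
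\end{example}

\begin{example}[All ranks occur]
Let $f$ be a uniformly chosen order statistic of $k\ge2$ variables, with $\max y$ replaced by $\max(\max y,\min y+1)$ and $\min y$ replaced by $\min(\min y,\max y-1)$. Then $r=k$, $a=c=0$ and $b=1$. The limiting density is proportional to $(\ell^2-x^2)_+^{1/(k-1)}$ for some $\ell>0$, as for the symmetric cooperative motion of \cite{ABL2}.
\end{example}

The same method applies when the drift $a$ does not vanish.

\begin{theorem}\label{drift}
Let $\F$ be critical of rank $r$ and satisfy $(\mathrm M_r)$. Then $n^{-1/r}\log X_n\law q(U)$ for every law of $X_0$ on $(0,\infty)$, in each of the following cases.

\smallskip\noindent
$(i)$ $r=1$, $a$ is nondecreasing, and $q=a$.

\noindent
$(ii)$ $r\ge2$, there is $u_*\in[0,1]$ with $(u-u_*)a(u)>0$ on $[0,1]\setminus\{u_*\}$, and
\[
q(u)=r\,\mathrm{sgn}(u-u_*)\,\Big|\frac1{r-1}\int_{u_*}^u|a(s)|^{1/(r-1)}\dd s\Big|^{(r-1)/r}.
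\]
\end{theorem}

Part $(i)$ settles a conjecture made in the introduction of \cite{CDS}.

\begin{corollary}\label{unif}
In \eqref{binary}, replace the condition $G(\pm\infty)=0$ by $G(\pm\infty)>0$. Assume that $G(0)$ is a bounded random variable and that $\E[\varepsilon]=0$. Then $n^{-1}\log X_n$ converges in law to the uniform law on $[-g_-,g_+]$, where $g_\pm=\E[(G(-\infty)+G(\infty))\one_{\{\varepsilon=\pm1\}}]$.
\end{corollary}

\medskip\noindent
{\large\textbf{Random hierarchical networks.}}
A \emph{network} is a finite connected multigraph with two distinct terminals. Let $\G$ be a random network. Start from one edge and, at each step, replace every edge by an independent copy of $\G$. After $n$ steps, give the edges i.i.d.\ weights in $(0,\infty)$. Let $R_n$ and $D_n$ be the effective resistance and the distance between the terminals.

Open each edge of $\G$ independently with probability $u$, and let $h_\G(u)$ be the probability, given $\G$, that an open path joins the terminals. For a set $S$ of edges, contract the open edges outside $S$ and delete the closed edges outside $S$. Write $x\|y=(x^{-1}+y^{-1})^{-1}$. The \emph{type} of $S$ is read from the resistance of the resulting minor, up to the order of the variables:
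\[
\begin{array}{c|c|c|c|c|c}
\mathrm s&\mathrm p&\mathrm{ss}&\mathrm{pp}&\mathrm{sp}&\mathrm{ps}\\\hline
x_1+x_2&x_1\|x_2&x_1+x_2+x_3&x_1\|x_2\|x_3&x_1+(x_2\|x_3)&x_1\|(x_2+x_3)
\end{array}
\]
Let $N_{\mathrm t}(u)$ be the expected number of sets of type $\mathrm t$.

\begin{theorem}\label{net}
Assume that the number of edges of $\G$ has a finite fourth moment, and that $h_\G$ is not a.s.\ the identity. Then $n^{-1/3}\log R_n$ converges to an atomless law if and only if
\begin{equation}\label{crit}
\E[h_\G(u)]=u\quad\text{for all }u\in[0,1].
\end{equation}
In this case $N_{\mathrm s}=N_{\mathrm p}>0$ on $[0,1]$, and the limit is $q(U)$, where $q$ is given by \eqref{bvp} with $r=2$ and
\begin{equation}\label{bc}
b=4\zeta(3)N_{\mathrm s},\qquad c=2\zeta(3)\big(N_{\mathrm{ss}}-N_{\mathrm{pp}}+N_{\mathrm{ps}}-N_{\mathrm{sp}}\big).
\end{equation}
Moreover, $n^{-1/2}\log D_n\law 2\big(\zeta(2)\int_0^UN_{\mathrm s}(u)\dd u\big)^{1/2}$.
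\end{theorem}

\begin{example}
$(a)$ For the critical series-parallel graph, $N_{\mathrm s}=\frac12$ and $c=0$. We recover the constants $9\zeta(3)$ and $\pi^2/3$.

\smallskip\noindent
$(b)$ Let $\G$ be the network $\mathrm{ss}$, $\mathrm{sp}$ or $\mathrm p$ with probabilities $\frac14,\frac14,\frac12$. Then $\E[h_\G(u)]=\frac14u^3+\frac14(2u^2-u^3)+\frac12(2u-u^2)=u$. Here $b=\zeta(3)(2+u)$ and $c=0$. By Corollary \ref{beta}, the limit is not an affine image of $V$.

\smallskip\noindent
$(c)$ Every network, for instance the Wheatstone bridge, has positive probability under some finitely supported rule satisfying \eqref{crit}. To see this, consider the convex cone generated by the polynomials $h_H(u)-u$, where $H$ ranges over all networks. The rule that chooses uniformly between one edge, $\mathrm s$ and $\mathrm p$ satisfies \eqref{crit}. So do its iterates, and each path occurs in one of them. Hence the cone contains $\pm(u^j-u)$ for all $j\ge2$, and therefore $u-h_H(u)$ for every $H$.
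\end{example}

\medskip\noindent
{\large\textbf{The condition $b(0)b(1)>0$.}}
This condition is automatic when $r=k$, and also for networks. One would like to remove it from Theorem \ref{main}, but the resulting statement is false.

\begin{theorem}\label{counter}
There is a critical $\F\in\mathscr H_4$ of rank $2$, taking three values, with $a\equiv0$ and with $(\mathrm M_m)$ for all $m$, and there is a law of $X_0$ on $(0,\infty)$, such that $n^{-1/3}\log X_n$ does not converge in law.
\end{theorem}

We do not classify the systems with $b(0)b(1)=0$, nor those whose drift is not covered by Theorem \ref{drift}.

\bigskip\noindent
{\large\textbf{Method and organization of the paper.}}
We compare distribution functions with barriers, following \cite{AC,CDS}. From \cite{CDS} we also take the ideas of moving a little mass to infinity at each step and of deducing one bound from the other by inversion. The view of \eqref{sys} as a monotone scheme for a PDE, in the sense of \cite{BS}, comes from \cite{hip,ABL2,Morfe}. A related equation in the quantile variable appears in \cite{DHLZ}.

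Our first tool is an exact expansion of one step, in the spirit of Hoeffding's decomposition. When $a\equiv0$ it leads formally to
\[
\partial_tw=b(w)(\partial_xw)^{r-1}\partial_x^2w+c(w)(\partial_xw)^{r+1}.
\]
The coefficients now depend on $w$, and we have no explicit solution to work with. Our second tool is a sign property of $K_r$, which lets us truncate a barrier without computing it.

Section 2 contains these tools and solves \eqref{bvp}. Section 3 proves a comparison principle and then the results above.

\section{Preliminary estimates}

\subsection{Basic properties of the kernels}

A \emph{distribution function} is here a nondecreasing right-continuous $w:\R\to[0,1]$. It describes a law on $\Rb$. For $Y_1,\dots,Y_k$ i.i.d.\ with this law and independent of $\F$, set
\[
\T w(v)=\PP\big(f(Y_1,\dots,Y_k)\le v\big).
\]
The map $\T$ commutes with translations, and it preserves the pointwise order by monotone coupling. We assume that $\F$ is critical, which means that $\T$ fixes constants. The distribution function of $\log X_n$ is $\Phi_n=\T^n\Phi_0$.

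\begin{lemma}\label{sign}
$(i)$ $K_j=0$ for $1\le j<r$.

\noindent
$(ii)$ $K_r(u,\cdot)$ is nonnegative on $(0,\infty)^r$, nonpositive on $(-\infty,0]^r$, and zero elsewhere.

\noindent
$(iii)$ $K_r(u,\cdot)$ is nonzero on a set of positive measure if and only if, with positive $\PP_u$-probability, some $r$-section with frozen values given by $\omega$ is nontrivial.
\end{lemma}

\begin{proof}
The map $\sigma$ commutes with $\min$ and $\max$. Hence, almost surely, $\chi(y)=\chi(\sigma y)$ whenever $y\in\Rb^k$ has fewer than $r$ finite coordinates. This gives $(i)$. It also shows that, for $|S|=r$ and $i\in S$,
\[
\Delta_S\chi(y,\omega)=\chi(y,\omega)-\chi(\sigma y,\omega)=\Delta_i\chi(y,\omega).
\]
Since $\chi$ is nonincreasing, the right side is nonnegative if coordinate $i$ is positive, and nonpositive otherwise. As $i$ is arbitrary, $(ii)$ follows, and there is no cancellation in the definition of $K_r$.

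A trivial section contributes nothing. Let $g=f(\cdot,\omega)$ be nontrivial. On $\{\pm\infty\}^r$ it is a monotone Boolean function, so it agrees there with a trivial function $g_0$. Then $\chi(\sigma y,\omega)=\one_{\{g_0(y)\le0\}}$. Choose $y\in\R^r$ with $g(y)\ne g_0(y)$. After adding a constant to all its coordinates, the two values have strictly opposite signs. This persists on an open set, which proves $(iii)$.
\end{proof}

\begin{lemma}\label{expansion}
Let $w$ be an absolutely continuous distribution function. For $v\in\R$,
\begin{equation}\label{exp}
\T w(v)=w(v)+\sum_{j=r}^kI_j,\qquad I_j:=\int_{\R^j}K_j(w(v),y)\prod_{i=1}^jw'(v+y_i)\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Apply the identity
\begin{equation}\label{id}
\mathrm{Id}=\prod_{i=1}^k(\Delta_i+\Pi_i)=\sum_S\Delta_S\Pi_{S^c}
\end{equation}
to $\chi$ at the point $(Y_i-v)_{i\le k}$, and take expectations. The variables $\sigma(Y_i-v)$ have law $\pi_{w(v)}$, and $\Delta_S\chi$ vanishes when a coordinate in $S$ is infinite. The term $S=\emptyset$ gives $h(w(v))=w(v)$.
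\end{proof}

Let $m\in\{r,r+1\}$. Condition $(\mathrm M_m)$ implies the following two properties, which we call $(\mathrm E_m)$.

\begin{itemize}
\item For $r\le j\le m$ there is a function $\kappa_j$ with $\int\kappa_j(y)(1+|y|)^{m-j}\dd y<\infty$ such that, for almost every $y$, the map $u\mapsto K_j(u,y)$ is bounded by $\kappa_j(y)$ and is $\kappa_j(y)$-Lipschitz.
\item For each $R>0$, as $\epsilon\to0$, we have $\T w(v)=w(v)+\sum_{j=r}^mI_j+o(\epsilon^m)$, uniformly over $v$ and absolutely continuous $w$ with $w'\le R\epsilon\one_{[v-R/\epsilon,\,v+R/\epsilon]}$.
\end{itemize}

Indeed, we can take $\kappa_j=k\overline K_j$, and for $j>m$ we have $|I_j|\le(R\epsilon)^j\int_{|y|\le R/\epsilon}\overline K_j=o(\epsilon^m)$.

\begin{remark}\label{random}
The proofs of Theorems \ref{main} and \ref{drift}$(ii)$ use $(\mathrm M_m)$ only through $(\mathrm E_m)$, and use only that $a,b,c$ are Lipschitz. They therefore apply when $k$ is random, provided $(\mathrm E_m)$ holds.
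\end{remark}

\begin{lemma}\label{dual}
The sequence $1/X_n$ is the system associated with $\check f(y)=-f(-y)$. This system is critical, has rank $r$, and inherits $(\mathrm E_m)$. Its coefficients are
\[
\check a(u)=-a(1-u),\qquad \check b(u)=b(1-u),\qquad \check c(u)=-c(1-u).
\]
\end{lemma}

\begin{proof}
We have $\check\chi(y)=1-\chi(-y)$ unless $f(-y)=0$. The zero set of a section of $f$ is Lebesgue null, because it meets each line parallel to $(1,\dots,1)$ at most once. Thus $\check h(u)=1-h(1-u)$, and $\check K_j(u,y)=-K_j(1-u,-y)$ for almost every $y$. Likewise $\check\T\check w(v)=1-\T w(-v)$ when $w$ is absolutely continuous and $\check w(v)=1-w(-v)$. Inversion preserves trivial sections. All the assertions follow.
\end{proof}

\subsection{A lower bound for one step}

For the proof of Theorem \ref{counter}, we let $X_0$ take the values $0$ and $\infty$. We set
\[
\alpha=\PP(X_0=0),\qquad\beta=\PP(X_0<\infty),
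\]
and assume $\alpha<\beta$. For the other results, $\alpha=0$ and $\beta=1$.

We assume $(\mathrm E_m)$ and treat two cases together: the \emph{drift case} $m=r$, and the \emph{balanced case} $m=r+1$, $a\equiv0$.

\begin{definition}
A \emph{profile} is a nondecreasing $C^1$ function $\Psi:\R\to(-\infty,\beta]$ whose derivative $\psi$ has compact support. In the balanced case we also require $\Psi\ge\alpha$ and $\psi^r\in C^1(\R)$. The profile has \emph{size at most $\Lambda$} if $\psi\le\Lambda$ and, in the balanced case, $|(\psi^r)'|\le\Lambda$. On $\{\Psi\ge\alpha\}$ we set
\[
H_\Psi=\begin{cases}-a(\Psi)\psi^r&\text{in the drift case},\\[2pt]
\frac1rb(\Psi)(\psi^r)'+c(\Psi)\psi^{r+1}&\text{in the balanced case.}\end{cases}
\]
\end{definition}

\begin{lemma}\label{step}
For each $\Lambda$ there is $L\ge0$ with the following property. Let $\Psi$ be a profile of size at most $\Lambda$, let $R,\eta_*>0$, and put
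\[
w_{\epsilon,\eta}(v)=\max\big(\Psi(\epsilon v)-\eta,\ \alpha\big).
\]
Then, as $\epsilon\to0$,
\begin{equation}\label{onestep}
\T w_{\epsilon,\eta}(x/\epsilon)\ge\Psi(x)-\eta+\epsilon^m\big(H_\Psi(x)-L\eta-o(1)\big),
\end{equation}
uniformly over $\eta\in[\eta_*,1]$ and $|x|\le R$ such that $\Psi(x)-\eta\ge\alpha-R\epsilon^m$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first prove \eqref{onestep} uniformly over $\eta\in[0,1]$ and $|x|\le R$ such that $p:=\Psi(x)-\eta\ge\alpha$. Let $\psi_\eta=\psi\one_{\{\Psi-\eta\ge\alpha\}}$. By $(\mathrm E_m)$,
\[
\T w_{\epsilon,\eta}(x/\epsilon)=p+\sum_{j=r}^mI_j+o(\epsilon^m),\qquad I_j=\epsilon^j\int K_j(p,y)\prod_{i=1}^j\psi_\eta(x+\epsilon y_i)\dd y.
\]
We have $\psi_\eta=\psi$ on $[x,\infty)$ and $\psi_\eta\le\psi$ everywhere. Since $K_r\le0$ outside $(0,\infty)^r$, the truncation can only increase $I_r$:
\begin{equation}\label{trunc}
I_r\ge\epsilon^r\int K_r(p,y)\prod_{i=1}^r\psi(x+\epsilon y_i)\dd y.
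\end{equation}
In the drift case, the right side is $\epsilon^r(-a(p)\psi(x)^r+o(1))$, by uniform continuity of $\psi$ and dominated convergence. Since $a$ is Lipschitz, \eqref{onestep} follows.

In the balanced case, put $g=\psi^r$ and define $e_\epsilon$ by
\[
\prod_{i=1}^r\psi(x+\epsilon y_i)=g(x)+\frac\epsilon rg'(x)\sum_{i=1}^ry_i+\epsilon\,e_\epsilon(x,y).
\]
The left side is the geometric mean of the numbers $g(x+\epsilon y_i)$, so it lies between their minimum and their maximum. Hence
\begin{equation}\label{err}
|e_\epsilon(x,y)|\le2|y|\sup_{|x'-x|\le\epsilon|y|}|g'(x')|\le2\Lambda|y|.
\end{equation}
For fixed $y$, we claim that $e_\epsilon(x,y)\to0$ uniformly in $|x|\le R$. It suffices to consider $x\to x_*$ as $\epsilon\to0$. If $g(x_*)>0$, then $\psi$ is $C^1$ near $x_*$ and Taylor's formula applies. If $g(x_*)=0$, then $g'(x_*)=0$ and the first bound in \eqref{err} applies. This proves the claim. Using $a\equiv0$ and dominated convergence in \eqref{trunc}, we obtain
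\begin{equation}\label{Ir}
I_r\ge\epsilon^{r+1}\big(\tfrac1rb(p)g'(x)-o(1)\big).
\end{equation}

To treat $I_{r+1}$, note that $g$ is $\Lambda$-Lipschitz and $\Psi\ge\alpha$. So for every $x'$,
\[
\Psi(x')-\alpha\ge\int_0^{g(x')/\Lambda}\big(g(x')-\Lambda s\big)^{1/r}\dd s\ge\frac{\psi(x')^{r+1}}{2\Lambda}.
\]
Thus $\psi^{r+1}\le2\Lambda\eta$ wherever $\psi_\eta\ne\psi$. Distinguishing whether or not one of the points $x+\epsilon y_i$ is of this kind, we get
\[
\Big|\prod_{i=1}^{r+1}\psi_\eta(x+\epsilon y_i)-\psi(x)^{r+1}\Big|\le2\Lambda\eta+\varpi(\epsilon|y|),
\]
where $\varpi$ is bounded, depends only on $\psi$, and tends to $0$ at $0$. Therefore
\begin{equation}\label{Ir1}
I_{r+1}\ge\epsilon^{r+1}\Big(c(p)\psi(x)^{r+1}-2\Lambda\eta\int\kappa_{r+1}-o(1)\Big).
\end{equation}
Add \eqref{Ir} and \eqref{Ir1}. Replacing $p$ by $\Psi(x)$ in $b$ and $c$ costs at most $C(\Lambda)\eta\epsilon^{r+1}$. This gives \eqref{onestep}.

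\emph{Step 2.} Now let $x,\eta$ be as in the statement, and put $\gamma=R\epsilon^m$. For small $\epsilon$ we have $\gamma\le\min(\eta_*,\beta-\alpha)$. Then $w_{\epsilon,\eta}+\gamma$ is a distribution function, and it is at least $w_{\epsilon,\eta-\gamma}$. It has the same derivative as $w_{\epsilon,\eta}$. By $(\mathrm E_m)$, at the point $x/\epsilon$,
\[
\T w_{\epsilon,\eta-\gamma}\le\T(w_{\epsilon,\eta}+\gamma)=\T w_{\epsilon,\eta}+\gamma+O(\gamma\epsilon^r)+o(\epsilon^m).
\]
Step 1 applies to the left side and completes the proof.
\end{proof}

\subsection{The self-similar profile}

\begin{lemma}\label{ode}
In the balanced case, assume that $b>0$ on $[\alpha,\beta]$. Then \eqref{bvp} has a unique $C^1$ solution on $(\alpha,\beta)$ with $\rho>0$ and $\rho(\alpha+)=\rho(\beta-)=0$. Let $\Phi$ be the inverse of $q$, extended by the constants $\alpha$ and $\beta$ if necessary. Then:

\smallskip\noindent
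$(i)$ $\Phi(x)-\alpha\le Ce^{x/C}$ for some $C$, and $q$ is bounded if $r\ge2$.

\noindent
$(ii)$ $\Phi$ is $C^1$. With $\phi=\Phi'$, the function $\phi^r$ is $C^1$, the functions $(1+|x|)\phi$ and $(\phi^r)'$ vanish at infinity, and
\begin{equation}\label{selfsim}
\tfrac1rb(\Phi)(\phi^r)'+c(\Phi)\phi^{r+1}+\tfrac1mx\phi=0\quad\text{on }\R.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
W(u)=\exp\int_\alpha^u\frac{rc}b,\qquad P=\frac{mb}{rW},\qquad s(u)=\int_\alpha^u\frac1P,\qquad z=W\rho^r.
\]
In the variable $s\in[0,s(\beta)]$, the problem is equivalent to $q=-z_s$ together with
\begin{equation}\label{EF}
-z_{ss}=\gamma\,z^{-1/r},\qquad z>0\text{ in the interior},\qquad z=0\text{ at both ends},
\end{equation}
where $\gamma=PW^{1/r}$ is continuous and positive on the closed interval. This problem is classical \cite{Tal}; we include the short argument.

The difference of two positive solutions of the differential equation is convex wherever it is positive. So its modulus is at most its largest modulus at the ends. This gives uniqueness.

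For $j\ge1$, Schauder's theorem, applied to the integral equation on the set $\{z\ge1/j\}$, gives a solution $z_j$ with boundary values $1/j$. By the previous paragraph, $z_j$ converges uniformly to a concave function $z$ that vanishes at the ends. From $-(z_j)_{ss}\ge(\min\gamma)(\max z_j)^{-1/r}$ we see that $\max z_j$ stays away from $0$. Hence $z$ is positive in the interior, and it solves \eqref{EF}.

Let $d=\min(u-\alpha,\beta-u)$. Concavity gives $z\ge d/C$, so $q'\le Cd^{-1/r}$. Thus $q$ is bounded if $r\ge2$, and $|q|\le C\log(1/d)$ in all cases. This proves $(i)$.

Integrating $z_s=-q$ gives $z\le Cd\log(1/d)$, so $(1+|q|)\rho\to0$ at both ends. In particular $\Phi$ is $C^1$, with $\phi=\rho\circ\Phi$. On the range of $q$, equation \eqref{selfsim} is \eqref{bvp} multiplied by $\rho$. It shows that $(\phi^r)'$ tends to $0$ at the ends of this range. This proves $(ii)$.
\end{proof}

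\section{Proofs of the main results}

\subsection{A comparison principle}

We remain in the drift case or the balanced case, under $(\mathrm E_m)$.

\begin{proposition}\label{comp}
Let $\Phi:\R\to[\alpha,\beta]$ be continuous and nondecreasing, with $\Phi(x)-\alpha\le Ce^{x/C}$ for some $C\ge1$. Suppose there is $\Lambda$ such that, for every $\delta>0$, some profile $\Psi$ of size at most $\Lambda$ satisfies
\begin{equation}\label{sub}
|\max(\Psi,\alpha)-\Phi|\le\delta\ \text{ on }\R,\qquad H_\Psi+\tfrac1mx\psi\ge-\delta\ \text{ on }\{\Psi\ge\alpha\}.
\end{equation}
Then $\liminf_n\Phi_n(xn^{1/m})\ge\Phi(x)$ for all $x\in\R$.
\end{proposition}

\begin{proof}
Let $L$ be given by Lemma \ref{step}. Fix $\tau\in(0,1)$, put $\delta=\frac12\tau^{L+2}$, and take $\Psi$ as in \eqref{sub}. Let $n_1$ be large and $n_0=\lceil\tau n_1\rceil$. Write $t_n=n^{1/m}$. For $n_0\le n\le n_1$, set
\[
\eta_n=\tau(n/n_1)^{L+1}\in[2\delta,\tau],\qquad w_n(v)=\max\big(\Psi(v/t_n)-\eta_n,\ \alpha\big).
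\]
We claim that, if $n_1$ is large enough,
\begin{equation}\label{barrier}
\T w_n\ge w_{n+1}\qquad(n_0\le n<n_1).
\end{equation}
Since $\T w_n\ge\alpha$, we only need to consider points $v$ where $w_{n+1}(v)>\alpha$. Write $x=v/t_n$. Choose $R>\sup|x\psi(x)|$ such that $\psi$ is supported in $[-R/2,R/2]$.

Suppose first that $|x|\le R$. We have $\eta_{n+1}\ge\eta_n+(L+1)\eta_n/n$. By Taylor's formula,
\[
\alpha<w_{n+1}(v)\le\Psi(x)-\eta_n-\frac1n\Big(\frac{x\psi(x)}m+(L+1)\eta_n-o(1)\Big),
\]
uniformly as $n_1\to\infty$. In particular $\Psi(x)-\eta_n\ge\alpha-R/n$ and $\Psi(x)\ge\alpha$. Lemma \ref{step} with $\epsilon=1/t_n$ gives
\[
n\big(\T w_n(v)-w_{n+1}(v)\big)\ge H_\Psi(x)+\frac{x\psi(x)}m+\eta_n-o(1)\ge\delta-o(1)\ge0.
\]
On $\{x\ge R\}$, the function $w_{n+1}$ is constant and $\T w_n$ is nondecreasing, so the inequality persists. On $\{x\le-R\}$ we have $w_{n+1}=\alpha$, since $\Psi(-\infty)\le\alpha+\delta$. This proves \eqref{barrier}.

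We now place $w_{n_0}$ below a translate of $\Phi_0$. Let $B=C\log(C/\delta)$. If $v\le-Bt_{n_0}$, then $\Psi(v/t_{n_0})\le\alpha+2\delta$, so $w_{n_0}(v)=\alpha$. Also $w_{n_0}\le\max(\beta-2\delta,\alpha)\le\Phi_0(B')$ for some $B'$ that does not depend on $n_1$. Hence $\Phi_0\ge w_{n_0}(\cdot-s)$, where $s=Bt_{n_0}+B'$. Iterating \eqref{barrier}, we get
\[
\Phi_{n_1-n_0}(v)\ge w_{n_1}(v-s)\ge\Phi\big((v-s)/t_{n_1}\big)-2\tau.
\]
Every large integer has the form $n_1-\lceil\tau n_1\rceil$. Therefore
\[
\liminf_n\Phi_n(xt_n)\ge\Phi\big(x(1-\tau)^{1/m}-B\tau^{1/m}\big)-2\tau.
\]
Since $B=O(\log(1/\tau))$, it remains to let $\tau\to0$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{beta}}

We prove a slightly more general statement. In the balanced case, if $b>0$ on $[\alpha,\beta]$ and $\Phi$ is given by Lemma \ref{ode}, then
\begin{equation}\label{general}
\lim_{n\to\infty}\Phi_n(xn^{1/(r+1)})=\Phi(x)\qquad(x\in\R).
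\end{equation}
Under the assumptions of Theorem \ref{main}, Lemma \ref{sign} gives $b>0$ on $[0,1]$, so the theorem follows.

If $r\ge2$, then $\Phi$ is itself a profile, and \eqref{sub} follows from \eqref{selfsim}. If $r=1$, take a smooth compactly supported $\xi:\R\to[0,1]$ equal to $1$ near $0$, and set
\[
\psi_M(x)=\phi(x)\xi(x/M),\qquad\Psi_M(x)=\alpha+\int_{-\infty}^x\psi_M.
\]
By Lemma \ref{ode}$(ii)$, as $M\to\infty$, the functions $\Psi_M,\psi_M,x\psi_M,\psi_M'$ converge uniformly to $\Phi,\phi,x\phi,\phi'$. So the $\Psi_M$ are profiles of bounded size, and they satisfy \eqref{sub} for large $M$.

In both cases Proposition \ref{comp} gives the lower bound in \eqref{general}. By Lemma \ref{dual}, the same bound applies to $1/X_n$ on the interval $[1-\beta,1-\alpha]$. There the solution of \eqref{bvp} is $(-q(1-u),\rho(1-u))$, with distribution function $1-\Phi(-x)$. Since $\Phi$ is continuous, this gives the upper bound. \qed

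\medskip
For Corollary \ref{beta}, let $Q(t)=\frac12+\frac34t-\frac14t^3$. By uniqueness in Lemma \ref{ode}, the limit is $x_0+\ell V$ with $\ell>0$ if and only if
\[
b(Q)Q''+c(Q)(Q')^2=-\tfrac13\ell^2(x_0+\ell t)\qquad(|t|<1).
\]
Now $Q''=-\frac32t$ and $(Q')^2=\frac9{16}\big(1-(4Q-2)t+t^2\big)$. The polynomials $1,t,t^2$ are linearly independent over $\R[Q]$, as their degrees are distinct modulo $3$. Comparing their coefficients, the identity is equivalent to $c\equiv0$, $x_0=0$ and $b\equiv2\ell^3/9$. \qed

\subsection{Proofs of Theorem \ref{drift} and Corollary \ref{unif}}

Fix $\theta>0$. We construct a continuous $\lambda:[0,1)\to(0,\infty)$ with $\lambda(1-)=\infty$ and $\int_0^1|\lambda-q'|\le\theta$, such that
\begin{equation}\label{super}
r\,a(u)\lambda(u)^{1-r}\le\bar q(u):=q(0)+3\theta+\int_0^u\lambda.
\end{equation}
Note that then $q+2\theta\le\bar q\le q+4\theta$.

If $r=1$, take $\lambda=q'+\frac\theta2(1-u)^{-1/2}$.

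If $r\ge2$, then away from $u_*$ the function $q'$ is continuous and positive, and $ra(q')^{1-r}=q$. Choose $M$ with $rM^{1-r}\sup|a|\le\theta$. Let $J$ be a neighbourhood of $\{u_*,1\}$ in $[0,1]$ such that $q\ge-\theta$ on $J$ and $\int_J(q'+M(1-u)^{-1/2})\le\theta$. Take a continuous $\xi:[0,1]\to[0,1]$ that equals $1$ near $u_*$ and near $1$, and vanishes outside $J$. Set
\[
\lambda=(1-\xi)q'+\xi M(1-u)^{-1/2}.
\]
Outside $J$, the left side of \eqref{super} equals $q$. On $J$ we have $\lambda\ge\min(q',M)$, so the left side is at most $\max(q,\theta)\le\bar q$. This proves \eqref{super}.

Let $\Psi$ be the inverse of $\bar q$, extended by $1$ to the right. Extend it to the left as a negative nondecreasing function, constant near $-\infty$, so that $\Psi$ is $C^1$. This is a profile for the drift case, and \eqref{super} says that $H_\Psi+x\psi/r\ge0$ on $\{\Psi\ge0\}$. Proposition \ref{comp} with $\Phi=\max(\Psi,0)$ gives
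\[
\liminf_n\Phi_n(xn^{1/r})\ge\PP\big(q(U)\le x-4\theta\big).
\]
By Lemma \ref{dual}, the system $1/X_n$ satisfies the same assumptions, with $-q(1-u)$ in place of $q$. Letting $\theta\to0$ in the two bounds proves Theorem \ref{drift}. \qed

\medskip
In Corollary \ref{unif}, $G$ has finite limits at $\pm\infty$, so $\F$ extends to a critical element of $\mathscr H_2$. The finite $1$-sections of $f$ are $y\mapsto y+\varepsilon G(\pm\infty)$, with the other variable frozen at $-\varepsilon\infty$. Hence $r=1$ and $a(u)=ug_+-(1-u)g_-$.

It remains to check $(\mathrm M_1)$. Let $M$ bound $G(0)$. Then $\overline K_1$ is supported in $[-M,M]$, and $\Delta_{\{1,2\}}\chi=\Delta_1\chi$ when $|y_1|>M$. Take $\varepsilon=1$, the other case following by inversion. If $y_1>M$, then $\Delta_1\chi=0$. If $y_1<-M$, then $\chi(y_1,\cdot)$ and $\chi(-\infty,\cdot)$ are indicators of half-lines with endpoints in $[-M,0]$. The first endpoint tends to the second as $y_1\to-\infty$.

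So for $|y_1|>M$, the integral $\int|\Delta_{\{1,2\}}\chi|\dd y_2$ is at most $M$, and it tends to $0$ as $|y_1|\to\infty$. The same holds with the variables exchanged. By dominated convergence, $\int_{|y|\le t}\overline K_2=o(t)$. Theorem \ref{drift}$(i)$ now applies. \qed

\subsection{Proof of Theorem \ref{net}}

Let $F(x)$ be the resistance or the distance between the terminals of a network with edge weights $x_1,\dots,x_k$. For the resistance, $\partial_eF=i_e^2$, where the unit current satisfies $|i_e|\le1$ and $x_e|i_e|\le F$. For the distance, $\partial_eF\in\{0,1\}$ almost everywhere, and the value $1$ requires $x_e\le F$. In both cases,
\[
0\le\partial_eF\le\min(1,F/x_e)^2\le\Big(\frac{1+F}{1+x_e}\Big)^2.
\]
With $\vartheta(x)=x/(1+x)$, this gives
\begin{equation}\label{lip}
|\vartheta(F(x))-\vartheta(F(x'))|\le\sum_e|\vartheta(x_e)-\vartheta(x'_e)|.
\end{equation}
Hence $F$ extends to an element of $\mathscr H_k$. The weights $0$ and $\infty$ correspond to contraction and deletion, so the sections of $F$ are the functions of the minors. Both $R_n$ and $D_n$ satisfy \eqref{sys}, with $k$ random and $h=\E[h_\G]$. Remark \ref{nec} shows that \eqref{crit} is necessary. We assume \eqref{crit} from now on.

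\begin{lemma}\label{loc}
Let $F$ be as above and let $S$ be a set of $j$ edges, $1\le j\le4$. Let $\mu$ be a product of laws $\mu_i$ on $\Rb$ whose restrictions to $\R$ have densities at most $\lambda$. There is an absolute constant $C$ such that, for all integers $\ell\ge0$,
\[
\int|\Delta_S\chi(y)|\,\one_{\{\ell\le|y_S|<\ell+1\}}\,\mu(\mathrm dy)\le C\lambda^j(1+k\lambda)(1+\ell)^je^{-\ell}.
\]
\end{lemma}

\begin{proof}
The bound is clear for $\ell\le1$. Let $\ell\ge2$. Suppose that $\Delta_S\chi(y)\ne0$ and that $|y_i|\ge\ell$ for some $i\in S$. Write $y^T$ for $y$ with $\sigma$ applied to the coordinates in $T$. For some $T\subset S\setminus\{i\}$ we have $\chi(y^T)\ne\chi(y^{T\cup\{i\}})$. By \eqref{lip}, $|\vartheta(e^{f(y^T)})-\frac12|\le e^{-\ell}$, so $|f(y^T)|<\delta:=5e^{-\ell}$.

Fix $T$. Restrict $\mu$ to $\{|y_S|<\ell+1\}$, and let $\nu$ be the image under $y\mapsto y^T$. This is a product measure. Its factors have densities at most $\lambda$ on $\R$, and those indexed by $S$ have mass at most $M=2\lambda(\ell+1)$. By homogeneity,
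\[
\one_{\{|f(y)|<\delta\}}\le\chi(y_1-\delta,\dots,y_k-\delta)-\chi(y_1+\delta,\dots,y_k+\delta).
\]
Write the right side as a telescoping sum, changing one coordinate at a time. As a function of the coordinate being changed, each term is the indicator of a real interval of length at most $2\delta$. Hence $\nu(|f|<\delta)\le2\delta\lambda(jM^{j-1}+kM^j)$. Sum over $T$ and use $|\Delta_S\chi|\le16$.
\end{proof}

\noindent\textbf{Step 1: rank and positivity.}
The mixed second difference of the indicator of connection is $1$ for a pair of type $\mathrm s$, $-1$ for a pair of type $\mathrm p$, and $0$ for any other pair. So $0=h''=2(N_{\mathrm s}-N_{\mathrm p})$.

Let $Z$ be the number of edges of $\G$ that join the terminals directly. Then $\E[Z]=h'(0)=1$ and $N_{\mathrm p}(0)=\E\binom Z2$. If $N_{\mathrm p}(0)=0$, then $Z=1$ a.s., so $h_\G(u)\ge u$. By \eqref{crit}, $h_\G$ is then a.s.\ the identity, which is excluded.

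Similarly, let $Z^*$ be the number of edges whose removal separates the terminals. Then $\E[Z^*]=h'(1)=1$ and $N_{\mathrm s}(1)=\E\binom{Z^*}2$. If this vanished, we would have $Z^*=1$ and $h_\G(u)\le u$ a.s., with the same contradiction.

It follows that $N_{\mathrm s}=N_{\mathrm p}>0$ on $[0,1]$. Minors with one edge give trivial sections, while $x_1+x_2$ is nontrivial. So both systems have rank $2$.

\medskip\noindent\textbf{Step 2: property $(\mathrm E_m)$.}
Minors with $j\in\{2,3\}$ edges give only finitely many functions. Apply Lemma \ref{loc} to each, with $\mu_i$ uniform on $[-\ell-1,\ell+1]$. This shows that the corresponding functions $|\Delta_S\chi|$ have finite Lebesgue moments of all orders. Given $\G$, there are at most $k^3$ sets $S$ of size $j$, and the probability that $S$ has a given minor is $k$-Lipschitz in $u$. As $\E[k^4]<\infty$, the first part of $(\mathrm E_m)$ holds for $m=2,3$.

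Now fix $\G$ and suppose $w'\le\lambda$. In \eqref{id}, group the sets with more than three elements according to the set $S$ of their four smallest elements. Each group sums to $\Delta_S\Pi_{\{i<\max S\}\setminus S}$. By Lemma \ref{loc}, the remainder after order $3$ is at most $C(k\lambda)^4$ if $k\lambda\le1$.

If $k\lambda>1$, the same bound holds. Indeed, the full sum and the term of order $0$ lie in $[0,1]$, and the term of order $j\le3$ is at most $C(k\lambda)^j$ in modulus. Averaging over $\G$, the remainder is $O(\lambda^4)$. Thus $(\mathrm E_2)$ and $(\mathrm E_3)$ hold.

\medskip\noindent\textbf{Step 3: the coefficients.}
Let $\mathcal L(t)=\log(1-e^t)$ for $t<0$, and $\mathcal L(t)=0$ otherwise. Expanding the logarithm gives
\[
\int_\R\mathcal L(t)\dd t=-\zeta(2),\qquad\int_\R t\,\mathcal L(t)\dd t=\zeta(3).
\]
If edge $1$ is in series with a network of resistance $e^t$, where $t\in\Rb\setminus\{0\}$, then $\int\Delta_1\chi\dd y_1=\mathcal L(t)$. So a pair of type $\mathrm s$ contributes $\zeta(2)$ to $a$ and $2\zeta(3)$ to $b$. By inversion, a pair of type $\mathrm p$ contributes $-\zeta(2)$ and $2\zeta(3)$. For the resistance, therefore, $a=\zeta(2)(N_{\mathrm s}-N_{\mathrm p})=0$ and $b=4\zeta(3)N_{\mathrm s}$.

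A triple contributes to $c$ only if each of its edges lies on a simple path between the terminals of the minor. This leaves the four types in the table. For $\mathrm{ss}$ and $\mathrm{sp}$, the contribution is $\iint\Delta_2\Delta_3\mathcal L(t)\dd y_2\dd y_3$, where $e^t$ is $e^{y_2}+e^{y_3}$ or $e^{y_2}\|e^{y_3}$. Write $\{y_2,y_3\}=\{s,s+z\}$ with $z>0$. Then $t-s$ depends only on $z$, and
\[
\Delta_2\Delta_3\mathcal L(t)=\begin{cases}
\mathcal L(t)-\mathcal L(s+z)-\mathcal L(s)\one_{\{s\le-z\}}&\text{for type }\mathrm{ss},\\
\mathcal L(t)-\mathcal L(s)\one_{\{s>-z\}}&\text{for type }\mathrm{sp}.
\end{cases}
\]
The integral over $s$ is $-\int_{-\infty}^{-z}\mathcal L$ in the first case and $\int_{-\infty}^{-z}\mathcal L$ in the second. Integrating over $z$ and counting both orders of $y_2,y_3$, we obtain $2\zeta(3)$ for $\mathrm{ss}$ and $-2\zeta(3)$ for $\mathrm{sp}$. Inversion gives $-2\zeta(3)$ for $\mathrm{pp}$ and $2\zeta(3)$ for $\mathrm{ps}$. This proves \eqref{bc}. By Remark \ref{random}, Theorem \ref{main} applies to $R_n$. The limit is atomless because $q'>0$.

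For the distance, a pair of type $\mathrm p$ gives the trivial section $\min(x_1,x_2)$. Hence $a=\zeta(2)N_{\mathrm s}>0$, and Theorem \ref{drift}$(ii)$ applies with $u_*=0$. \qed

\subsection{Proof of Theorem \ref{counter}}

In the system below, the support cannot extend to the left, yet an arbitrarily small atom at $-\infty$ makes a fixed amount of mass move left. This is analogous to the non-uniqueness for degenerate parabolic equations studied in \cite{BDU}.

\medskip\noindent\textbf{The system.}
Let $g_+(x,y)=\max(x,y,\min(x,y)+1)$ and $g_-(x,y)=\min(x,y,\max(x,y)-1)$. These are the hipster maps of \cite{CDS}. With probability $\frac12$, take $f(y)=\min(y_1,y_2)$. With probability $\frac14$ for each sign, take
\[
f(y)=\max\Big(\min_{i\le4}y_i,\ g_\pm\big(\max(y_1,y_2),\max(y_3,y_4)\big)\Big).
\]
Put $p=w(v)$, $d_+=w(v+1)-p$ and $d_-=p-w(v-1)$. For the three functions, the probabilities of $\{f\le v\}$ are
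\[
2p-p^2,\qquad p^4-(2pd_--d_-^2)^2,\qquad 2p^2-p^4+(2pd_++d_+^2)^2-d_+^4.
\]
Hence
\[
\T w(v)=p+p^2(d_+^2-d_-^2)+p(d_+^3+d_-^3)-\tfrac14d_-^4.
\]
In particular, the system is critical.

The function $\chi$ depends only on which of the intervals $[-\infty,-1]$, $(-1,0]$, $(0,1]$, $(1,\infty]$ contains each coordinate. So all kernels are supported in $\{|y|\le1\}$, and every $(\mathrm M_m)$ holds. Also, the term $I_j$ in \eqref{exp} is the part of degree $j$ in $(d_+,d_-)$. With Lemma \ref{sign}, we read off
\[
r=2,\qquad a\equiv0,\qquad b(u)=2u^2,\qquad c(u)=2u.
\]
Since $f(y)\ge\min_iy_i$, every almost sure lower bound on $\log X_0$ also holds for $\log X_n$.

\medskip\noindent\textbf{The effect of an atom at $-\infty$.}
Let $0<\alpha\le\frac12$ and $\beta=1$, so that \eqref{general} applies. With $z=u^2\rho^2$, the system \eqref{bvp} becomes
\[
q=-3z',\qquad-3z''=uz^{-1/2},\qquad z(\alpha)=z(1)=0.
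\]
Let $M=\max z$. On $(\frac12,1)$ we have $-z''\ge M^{-1/2}/6$, so $M\ge z(\frac34)\ge M^{-1/2}/192$. Thus $M\ge M_0:=192^{-2/3}$. Concavity gives $z\ge M\min(u-\alpha,1-u)$, whence $|z'|\le\int|z''|\le M_0^{-1/2}$.

Put $\theta=M_0^{3/2}/2$. Then $z\le M_0/2$ on $[\alpha,\alpha+\theta]$, and concavity gives $z'(\alpha+\theta)\ge M_0/2$. So $q(\alpha+\theta)<-M_0$, and by \eqref{general},
\begin{equation}\label{escape}
\lim_{n\to\infty}\PP\big(\log X_n<-M_0n^{1/3}\big)>\theta.
\end{equation}
The constants $M_0$ and $\theta$ do not depend on $\alpha$.

\medskip\noindent\textbf{The initial law.}
We construct finitely supported laws $\mu_j$ on $\R$ for $\log X_0$, starting from $\mu_1=\delta_0$ and $n_0'=0$. Given $\mu_j$, choose $n_j>n'_{j-1}$ such that its support lies strictly above $-\frac12M_0n_j^{1/3}$. Put $\alpha_j=8^{-n_j}$. By \eqref{escape}, there is $n_j'>n_j$ such that
\[
\PP\big(\log X_{n_j'}<-M_0(n_j')^{1/3}\big)>\theta
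\]
for the initial law $(1-\alpha_j)\mu_j+\alpha_j\delta_{-\infty}$. Since $f$ is continuous on $\Rb^4$, this strict inequality also holds for $\mu_{j+1}:=(1-\alpha_j)\mu_j+\alpha_j\delta_{-B_j}$, with $B_j$ finite and large enough.

The laws $\mu_j$ converge in total variation to a probability law $\mu$ on $\R$, at distance at most $2\cdot8^{-n_j}$ from $\mu_j$. The variable $X_n$ depends on at most $4^n$ copies of $X_0$. So when $\log X_0$ has law $\mu$,
\[
\lim_j\PP\big(\log X_{n_j}\le-\tfrac12M_0n_j^{1/3}\big)=0,\qquad
\liminf_j\PP\big(\log X_{n_j'}<-M_0(n_j')^{1/3}\big)\ge\theta.
\]
Hence $n^{-1/3}\log X_n$ does not converge in law. \qed

\end{document}
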